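\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Info}{\mathbb{I}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\polylog}{polylog}

\title{A $(2+\eps)$-Approximation for All-Norm Load Balancing\\ in Graph Streams via Degree Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of load balancing is an $n$-vertex bipartite graph of weighted clients and servers. Each client must be sent to an adjacent server, and in the all-norm version the resulting vector of server loads must be nearly optimal in every $\ell_p$-norm at once. Assadi, Bernstein, and Langley gave a semi-streaming $19$-approximation that makes $O(\log n)$ passes.

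We give a deterministic $(2+\eps)$-approximation that makes $O(\log n/\eps^2)$ passes and stores $O(n)$ words. The guarantee holds for all symmetric norms simultaneously, and for unit weights we obtain ratio exactly $2$ in $O(\log n)$ passes. Any ratio below $2$ would require finding perfect matchings, for which the known algorithms make polynomially many passes. We also prove that every semi-streaming algorithm with a polylogarithmic ratio needs $\Omega(\log\log n/\log\log\log n)$ passes.

The algorithm follows one greedy rule: add to each arriving edge until the product of the degrees of its endpoints reaches a threshold.
\end{abstract}

\section{Introduction}

Let $G=(C,S,E)$ be a bipartite graph of \emph{clients} $C$ and \emph{servers} $S$, in which each client $c$ has a positive integer weight $w(c)$. An \emph{assignment} chooses an adjacent server for every client, and the \emph{load} of a server is the total weight it receives. The \emph{load balancing} problem asks for an assignment whose load vector has small norm. Different norms can have different optimal assignments, but Azar, Epstein, Richter, and Woeginger~\cite{AERW04} showed how to find, offline, one assignment that is within a factor $2$ of optimal for every $\ell_p$-norm. Finding such a simultaneous approximation is the \emph{all-norm load balancing problem}.

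We consider the semi-streaming model~\cite{FKMSZ05}, in which an algorithm with $n\polylog n$ memory makes a few passes over the edges, presented in adversarial order. Konrad and Ros\'en~\cite{KR16} obtained an $O(\log n)$-approximation in $O(\log n)$ passes for unit weights and the min-max ($\ell_\infty$) objective. Assadi, Bernstein, and Langley~\cite{ABL23} obtained a deterministic $19$-approximation for the weighted all-norm problem in $O(\log n)$ passes, and remarked that their approach would need substantial changes to get below $4$. As far as we know, their ratio has not been improved for $O(\log n)$ passes. Later streaming work has concentrated on a single pass, where the best ratio for the unweighted min-max objective lies between $n^{1/4-o(1)}$~\cite{ABLLW25} and $\widetilde O(n^{1/3})$~\cite{HMT26}.

The ratio $2+\eps$ is known in neighboring settings. The min-max objective alone is a mixed packing-covering linear program, so it can be handled by general solvers~\cite{Young01,BKS23} followed by rounding. In the distributed CONGEST model, Ahmadian, Liu, Peng, and Zadimoghaddam~\cite{ALPZ21} compute $(1+\eps)$-approximate fractional solutions for symmetric convex objectives. In the same model, Bernstein, Gupta, and Wang~\cite{BGW26} obtain ratio $2+\eps$ for the min-max objective on unrelated machines. Both distributed algorithms take $\mathrm{poly}(\log n,1/\eps)$ rounds. We show that a streaming algorithm can come within $\eps$ of the offline all-norm guarantee in only $O(\log n)$ passes.

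\subsection{Our results}

\begin{theorem}[Formalized in Theorem~\ref{thm:main}]\label{thm:intro}
For every $\eps\in(0,1]$, a deterministic streaming algorithm with $O(\log n/\eps^2)$ passes and $O(n)$ words of memory computes an assignment of weighted clients that is a $(2+\eps)$-approximation for every symmetric norm simultaneously. For unit weights, it computes a $2$-approximation in $O(\log n)$ passes.
\end{theorem}

Theorem~\ref{thm:intro} lowers the ratio of~\cite{ABL23} from $19$ to $2+\eps$ and removes the polylogarithmic factors from its memory bound. The number of passes does not depend on the weights.

The ratio $2$ is the barrier identified in~\cite{ABL23}. Even for unit weights and the min-max objective, an algorithm with a smaller ratio must find a matching that covers all clients whenever one exists. The best bound we know of for that task is $n^{2/3+o(1)}$ passes~\cite{HLMT26}.

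Before rounding, our guarantee holds for each server separately. For any $1<\gamma\le n$, we compute a fractional assignment in which \emph{every} server has at most $\gamma$ times its load in the most balanced fractional assignment. This takes
\[
O\left(\frac{\log n}{\ln\gamma}+\frac{\log n}{\ln^2\gamma}\right)
\]
passes and gives an integral all-norm ratio of $1+\gamma$. In particular, any ratio that tends to infinity is attainable in $o(\log n)$ passes.

We do not determine whether a constant ratio needs $\Omega(\log n)$ passes. We do show that it needs more than a constant number. Proving multi-pass lower bounds for load balancing was proposed as a direction in~\cite{ABLLW25}, and we know of no earlier one for ratios of $2$ or more.

\begin{theorem}[Formalized in Theorem~\ref{thm:lb}]\label{thm:intro-lb}
Any randomized semi-streaming algorithm that computes a $2^{\sqrt{\log n}}$-approximate assignment needs $\Omega(\log\log n/\log\log\log n)$ passes, even for unit weights and the min-max objective.
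\end{theorem}

\subsection{Our techniques}

The algorithm of~\cite{ABL23} runs the multiplicative weights method on an oracle built from greedy matchings, and it inherits the constant factors that this oracle loses. We use no oracle. We maintain a multigraph with degrees $d$ and a threshold $\theta$ that grows between passes. When an edge $cs$ arrives, we add copies of it for as long as $d(c)d(s)\le\theta w(c)$. Because the rule involves a product, one threshold works for all scales of load at once, and the algorithm never guesses an optimal value. Our main technical contribution is a potential function, one for each server, which shows that this process converges quickly everywhere.

Several ingredients have precedents. Raising variables greedily while trading a packing potential against a covering potential is the method of Young~\cite{Young01}. The observation that its global threshold can follow a fixed schedule appears in~\cite{BGW26}. Edge-degree constrained subgraphs~\cite{BS15} impose a similar condition on the \emph{sum} of the two degrees. We compare against the lexicographically optimal load vector~\cite{Fuj80}, whose decomposition into levels has been used for streaming matchings~\cite{GKK12,Kap13}. Its analogue for graph orientations has been approximated vertex by vertex in distributed models~\cite{CHR24}. Cycle canceling is standard, and our rounding is that of~\cite{LST90,AERW04}.

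For the lower bound we build a new family of \emph{matching contractors}~\cite{ABLLW25}, using the nearly orthogonal shifts of Fischer et al.~\cite{FLNRRS02} (see also~\cite{GKK12}). We nest these graphs and apply round elimination. This last step follows the approach of~\cite{ANRW15,AKNS24}; related hierarchies are used for matchings in~\cite{KN24,LNNS26}.

\section{Preliminaries}

We write $n=|C|+|S|$ and $W=\max_c w(c)$, and $N(v)$ denotes the neighborhood of $v$. For a real function $f$ and a set $X$, let $f(X)=\sum_{v\in X}f(v)$. The symbol $\log$ denotes the base-two logarithm. Every client has a neighbor. Isolated servers always have load zero, so we ignore them when analyzing the algorithm. We assume that the weights are known in advance; otherwise one more pass reads them. For target accuracy $\eps$, a \emph{word} has $O(\log(nW/\eps))$ bits.

\paragraph*{Assignments.}
A \emph{fractional assignment} is a function $z:E\to\R_{\ge0}$ with $\sum_{s\in N(c)}z(cs)=1$ for every client $c$. Its load vector is $L_z(s)=\sum_{c\in N(s)}w(c)z(cs)$. An \emph{assignment} $A$ is a fractional assignment with values in $\{0,1\}$, which we also view as a set of edges. A \emph{partial assignment} may leave some clients unassigned.

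\paragraph*{Symmetric norms.}
A norm is \emph{symmetric} if it is invariant under permuting coordinates and changing their signs. All $\ell_p$-norms are symmetric. For a nonnegative vector $y$, let $\Top_k(y)$ be the sum of its $k$ largest entries, padding with zeros if necessary. We call $A$ a \emph{$\beta$-all-norm assignment} if $\|L_A\|\le\beta\|L_{A'}\|$ for every assignment $A'$ and every symmetric norm.

\begin{theorem}[Fan~\cite{Fan51}]\label{thm:fan}
If $y,y'\in\R^S_{\ge0}$ satisfy $\Top_k(y)\le\Top_k(y')$ for all $1\le k\le|S|$, then $\|y\|\le\|y'\|$ for every symmetric norm.
\end{theorem}

\paragraph*{Levels.}
Fix a fractional assignment $z^*$ that minimizes $\sum_s L_{z^*}(s)^2$. The \emph{level} of a server is $\ell(s)=L_{z^*}(s)$, and the level of a client is $\ell(c)=\min_{s\in N(c)}\ell(s)$. Levels are used only in the analysis. The following properties are well known.

\begin{lemma}\label{lem:levels}
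\begin{enumerate}
\item Every edge $cs$ satisfies $0<\ell(c)\le\ell(s)$, and $\ell(c)=\ell(s)$ if $z^*(cs)>0$.
\item Every fractional assignment $z$ satisfies $\Top_k(L_{z^*})\le\Top_k(L_z)$ for all $k\le|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $z^*(cs)>0$. If $c$ had a neighbor of smaller load than $s$, moving a little weight there would decrease the sum of squares. Hence $\ell(c)=\ell(s)>0$. Every client has such an edge, so the first part follows.

For the second part, let $\tau$ be the $k$th largest entry of $L_z$ and let $Y=\{s:\ell(s)>\tau\}$. A client that sends weight to $Y$ under $z^*$ has all its neighbors in $Y$, so $\ell(Y)\le L_z(Y)$. Therefore
\[
\Top_k(L_{z^*})\le k\tau+\sum_{s\in Y}(\ell(s)-\tau)\le k\tau+\sum_{s\in S}\max\{L_z(s)-\tau,0\}=\Top_k(L_z).\qedhere
\]
\end{proof}

\section{High-Level Overview}

The proof of Theorem~\ref{thm:intro} has three steps.
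\begin{enumerate}
\item By rounding, it suffices to find a fractional assignment that is supported on a forest and loads each server $s$ by at most $\gamma\ell(s)$.
\item Such an assignment can be read off from our multigraph once no server's degree is much larger than $\sqrt{\theta\ell(s)}$.
\item The first pass achieves this up to a factor $\sqrt{2n}$. Each subsequent phase of passes replaces the factor by its square root.
\end{enumerate}

\paragraph*{Why a product.}
Give each edge the multiplicity $w(c)z^*(cs)\sqrt{\theta/\ell(s)}$. The resulting \emph{ideal degrees} are $\sqrt{\theta\ell(s)}$ for a server and $w(c)\sqrt{\theta/\ell(c)}$ for a client. By Lemma~\ref{lem:levels}, their product is at least $\theta w(c)$ on every edge, with equality on the edges in use. This condition does not mention levels, so an algorithm can aim for it. Our algorithm never lowers a degree. Instead it increases $\theta$, so that early mistakes become small relative to the ideal degrees.

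\paragraph*{The potential.}
Let $u(v)$ be the ratio of the degree of $v$ to its ideal degree, and let $q$ be a large exponent. We charge servers for being too large through a weighted sum $P$ of the terms $u(s)^{q+1}$. We charge clients for being too small through a weighted sum $Q$ of the terms $u(c)^{1-q}$. With the right weights, no greedy step increases $P+Q$.

Multiplying $\theta$ by $e^{\eta/q}$ shrinks $P$ by a factor of at least $e^{\eta/2}$ and inflates $Q$ by a factor of at most $e^{\eta/2}$. At the end of a pass, a client can be too small only if its servers under $z^*$ are too large. Since the two exponents differ in absolute value by two, this forces $Q\le e^{-\eta}P$ unless $P$ is already small. The net effect is to divide $P+Q$ by $\cosh(\eta/2)$. A phase has to reduce the potential by a factor $n^{O(1)}$, so it takes $O(\log n/\ln\cosh(\eta/2))$ passes. This one expression accounts for both terms of our pass bound.

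\paragraph*{Weighted clients.}
A potential summed over the entire graph would say little about a server of very small level. To bound a particular server, we sum only over vertices whose level is at most its own. That server then has at least a $1/n$ share of the weight in $P$, whatever the client weights are.

\section{All-Norm Load Balancing by Degree Products}

\subsection{Rounding a Forest}

\begin{lemma}\label{lem:round}
Let $z$ be a fractional assignment whose support is a forest and which satisfies $L_z(s)\le\gamma\ell(s)$ for all $s$. From $z$ one can compute a $(1+\gamma)$-all-norm assignment using $O(n)$ words. If all weights are one and $\gamma\le4/3$, the result is a $2$-all-norm assignment.
\end{lemma}
\begin{proof}
Root each tree at a server. Assign each client to one of its children if it has any, and to its parent otherwise. Call this assignment $A$. A childless client was already assigned entirely to its parent by $z$. Besides such clients, a server receives at most one more client, namely its parent, and these extra clients are distinct for distinct servers. Hence
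\[
\Top_k(L_A)\le\gamma\Top_k(L_{z^*})+\Top_k(w).
\]
Let $A'$ be any assignment. It places the $k$ heaviest clients on at most $k$ servers, so $\Top_k(w)\le\Top_k(L_{A'})$. Lemma~\ref{lem:levels} and Theorem~\ref{thm:fan} now give the first claim.

Suppose the weights are one and $\gamma\le4/3$. An extra client already contributed a positive amount to $L_z(s)$, so
\[
L_A(s)\le\lceil 4\ell(s)/3\rceil\le2\max\{\ell(s),1\}.
\]
For the last inequality, consider $\ell(s)\le3/2$ and $\ell(s)>3/2$ separately. If the $k$th largest load under $A'$ is zero, then $\Top_k(L_{A'})=|C|\ge\Top_k(L_A)$. Otherwise that load is at least one. Let $j$ be the smaller of $k$ and the number of servers with $\ell(s)>1$. Then
\[
\Top_k(L_A)\le2\bigl(\Top_j(L_{z^*})+k-j\bigr)\le2\bigl(\Top_j(L_{A'})+k-j\bigr)\le2\Top_k(L_{A'}).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Fix $1<\gamma\le n$. For $j\ge0$, define
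\[
\eta_j=\frac{2^j\ln\gamma}{7},\qquad
q_j=1+\left\lceil\frac{\ln(2n)}{\eta_j}\right\rceil,\qquad
T_j=\left\lceil\frac{4\eta_j(q_j+1)}{\ln\cosh(\eta_j/4)}\right\rceil.
\]
Let $j^*$ be the least $j\ge0$ with $e^{6\eta_j}\ge\sqrt{2n}$, and let $M=\lceil4q_0/\eta_0\rceil$. The algorithm maintains multiplicities $x:E\to\Z_{\ge0}$, storing only the nonzero ones. The \emph{degree} $d(v)$ is the sum of $x$ over the edges at $v$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.}

\smallskip
$\Fill(\theta)$: Make one pass, and do the following for each arriving edge $cs$.
\begin{enumerate}
\item[(a)] Add to $x(cs)$ the largest integer $\Delta\ge0$ with $(d(c)+\Delta)(d(s)+\Delta)\le\theta w(c)$, if there is one.
\item[(b)] If the support of $x$ now contains a cycle, alternately add and subtract the same amount around it until some multiplicity becomes zero.
\end{enumerate}
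Main procedure:
\begin{enumerate}
\item Set $x\gets0$ and $\theta\gets n^2M^2W$. Run $\Fill(\theta)$.
\item For $j=j^*,j^*-1,\dots,0$, run \emph{phase $j$}, which repeats the following $T_j$ times: replace $\theta$ by an integer in $[\theta e^{\eta_j/(2q_j)},\,\theta e^{\eta_j/q_j}]$, then run $\Fill(\theta)$.
\item Return $z(cs)=x(cs)/d(c)$.
\end{enumerate}
\end{minipage}}
\end{center}

The interval in step 2 has length at least $\theta\eta_j/(2q_j)\ge M\eta_0/(2q_0)\ge2$, so we can find an integer in it by approximating its midpoint. Cycles in $G$ are even, so step (b) changes no degree, and it keeps the support a forest. In particular, degrees never decrease. Together with the maximality of $\Delta$, this gives the following.

\begin{observation}\label{obs:cover}
After $\Fill(\theta)$, every edge $cs$ satisfies $(d(c)+1)(d(s)+1)>\theta w(c)$.
\end{observation}

\begin{definition}
The \emph{normalized degrees} of a server $s$ and a client $c$, with respect to the current threshold $\theta$, are
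\[
u(s)=\frac{d(s)}{\sqrt{\theta\ell(s)}},\qquad u(c)=\frac{d(c)}{w(c)}\sqrt{\frac{\ell(c)}{\theta}}.
\]
\end{definition}

\begin{lemma}\label{lem:first}
After the first pass, $d(v)\ge M$ for every vertex $v$, and $u(s)\le\sqrt{2n}$ for every server $s$.
\end{lemma}
\begin{proof}
Each increment satisfies $\Delta\le\sqrt{\theta W}=nMW$. A vertex has fewer than $n$ edges, so $d(v')+1\le n^2MW$ for all $v'$. Applying Observation~\ref{obs:cover} to an edge $vv'$ gives $d(v)+1>\theta/(n^2MW)=M$. Since degrees are integers, $d(v)\ge M$.

An increment $\Delta$ on $cs$ raises $d(s)^2$ by at most $2\Delta(d(s)+\Delta)\le2\theta w(c)$. Thus $d(s)^2\le2\theta\,w(N(s))$ after the pass. By Lemma~\ref{lem:levels}, $z^*$ sends all clients of $N(s)$ to servers of level at most $\ell(s)$. Hence $w(N(s))\le n\ell(s)$, and $u(s)^2\le2n$.
\end{proof}

In the analysis we view each positive increment in step (a) as happening continuously.

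\begin{lemma}\label{lem:products}
While step (a) is increasing $x(cs)$, we have $u(c)u(s)\le1$. At the end of any pass, every edge with $z^*(cs)>0$ satisfies $u(c)u(s)\ge e^{-\eta_j/q_j}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
By definition,
\[
u(c)u(s)=\frac{d(c)d(s)}{\theta w(c)}\cdot\sqrt{\frac{\ell(c)}{\ell(s)}}.
\]
During an increment both factors are at most one. If $z^*(cs)>0$, the second factor equals one. At the end of a pass, Observation~\ref{obs:cover} and Lemma~\ref{lem:first} show that the first factor is at least $(1+1/M)^{-2}\ge e^{-2/M}\ge e^{-\eta_0/q_0}\ge e^{-\eta_j/q_j}$.
\end{proof}

\subsection{A Potential for Each Server}

In this subsection we fix a phase $j$ and a server $s_0$, and we write $\eta,q,T$ for $\eta_j,q_j,T_j$. Let $S_0$ and $C_0$ be the sets of servers and clients of level at most $\ell(s_0)$. Lemma~\ref{lem:levels} has the following consequence.

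\begin{observation}\label{obs:closed}
Let $cs\in E$. If $s\in S_0$, then $c\in C_0$. If $c\in C_0$ and $z^*(cs)>0$, then $s\in S_0$.
\end{observation}

\begin{definition}
Let $\Lambda=\sum_{s\in S_0}\sqrt{\ell(s)}$, and set $\mu(s)=\sqrt{\ell(s)}/\Lambda$ and $\mu(c)=w(c)/(\Lambda\sqrt{\ell(c)})$. The \emph{potential} is $\Phi=P+Q$, where
\[
P=\sum_{s\in S_0}\mu(s)\,u(s)^{q+1},\qquad
Q=\frac{q+1}{q-1}\sum_{c\in C_0}\mu(c)\,u(c)^{1-q}.
\]
We also set $B=e^{2\eta(q+1)}$.
\end{definition}

Note that $\mu$ is a probability distribution on $S_0$ and that $\mu(s_0)\ge1/n$. We first show that the potential cannot grow within a pass.

\begin{lemma}\label{lem:monotone}
The potential does not increase during any call to $\Fill$ in the phase.
\end{lemma}
\begin{proof}
Step (b) does not affect $\Phi$. Suppose step (a) increases $x(cs)$ at unit rate. Then $\mu(s)u(s)$ and $\mu(c)u(c)$ both increase at rate $1/(\Lambda\sqrt\theta)$. So $\Phi$ changes at rate
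\[
\frac{q+1}{\Lambda\sqrt\theta}\Bigl(\mathbf 1[s\in S_0]\,u(s)^q-\mathbf 1[c\in C_0]\,u(c)^{-q}\Bigr).
\]
This is nonpositive if $s\notin S_0$. If $s\in S_0$, then $c\in C_0$ by Observation~\ref{obs:closed} and $u(s)\le1/u(c)$ by Lemma~\ref{lem:products}, so it is again nonpositive.
\end{proof}

Next we show that when the potential is large, its server part is the larger of the two.

\begin{lemma}\label{lem:compare}
At the end of any pass, $Q\le e^{-\eta}\max\{P,B\}$.
\end{lemma}
\begin{proof}
If $z^*(cs)>0$, then $\ell(c)=\ell(s)$, and Lemma~\ref{lem:products} gives $u(c)^{1-q}\le e^\eta u(s)^{q-1}$. Split the term of each client according to $z^*$ and use Observation~\ref{obs:closed}:
\begin{align*}
\sum_{c\in C_0}\mu(c)u(c)^{1-q}
&\le e^\eta\sum_{s\in S_0}\sum_{c\in N(s)}\frac{w(c)z^*(cs)}{\Lambda\sqrt{\ell(s)}}\,u(s)^{q-1}\\
&=e^\eta\sum_{s\in S_0}\mu(s)u(s)^{q-1}
\;\le\; e^\eta P^{(q-1)/(q+1)}.
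\end{align*}
The last step is Jensen's inequality. Since $q-1\ge1/\eta$, we have $\frac{q+1}{q-1}\le e^{2\eta}$. Writing $P'=\max\{P,B\}$, we conclude that
\[
Q\le e^{3\eta}\,(P')^{1-2/(q+1)}\le e^{3\eta}B^{-2/(q+1)}P'=e^{-\eta}P'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\Phi$ and $\Phi'$ be the potentials before and after one repetition of the phase, that is, one update of $\theta$ followed by one pass. Then
\[
\Phi'\le\max\left\{2B,\ \frac{\Phi}{\cosh(\eta/4)}\right\}.
\]
\end{lemma}
\begin{proof}
Let $P$ and $Q$ denote the values before the update; they satisfy Lemma~\ref{lem:compare}. The update multiplies $\theta$ by $e^{\sigma/q}$ for some $\sigma\in[\eta/2,\eta]$, so it multiplies every normalized degree by $e^{-\sigma/(2q)}$. By Lemma~\ref{lem:monotone},
\[
\Phi'\le e^{-\sigma(q+1)/(2q)}P+e^{\sigma(q-1)/(2q)}Q\le e^{-\sigma/2}P+e^{\sigma/2}Q.
\]
If $P\le B$, then $Q\le e^{-\eta}B$, and $\Phi'\le2B$. Otherwise $Q/P\le e^{-\eta}\le e^{-\sigma}$. The ratio $(e^{-\sigma/2}P+e^{\sigma/2}Q)/(P+Q)$ is increasing in $Q/P$, so
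\[
\frac{\Phi'}{\Phi}\le\frac{2e^{-\sigma/2}}{1+e^{-\sigma}}=\frac1{\cosh(\sigma/2)}\le\frac1{\cosh(\eta/4)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phase}
If $u(s)\le e^{6\eta}$ for all servers when the phase begins, then $u(s)\le e^{3\eta}$ for all servers when it ends.
\end{lemma}
\begin{proof}
Initially $P\le B^3$, so $\Phi\le2B^3$ by Lemma~\ref{lem:compare}. The choice of $T$ gives $\cosh(\eta/4)^T\ge B^2$. By Lemma~\ref{lem:contract}, the phase ends with $\Phi\le2B$. As $\mu(s_0)\ge1/n$, we obtain
\[
u(s_0)\le(2nB)^{1/(q+1)}\le e^{\eta}\cdot e^{2\eta}.
\]
The algorithm does not depend on the choice of $s_0$, so this holds for every server.
\end{proof}

\subsection{Loads, Passes, and Space}

\begin{lemma}\label{lem:load}
Algorithm 1 returns a fractional assignment $z$, supported on a forest, with $L_z(s)\le\gamma\ell(s)$ for every server $s$.
\end{lemma}
\begin{proof}
All degrees are positive, so $z$ is a fractional assignment with the same support as $x$. Lemma~\ref{lem:first} supplies the hypothesis of Lemma~\ref{lem:phase} for phase $j^*$. Since $3\eta_j=6\eta_{j-1}$, each phase supplies it for the next. So at termination $u(s)\le e^{3\eta_0}$ for all servers. Every client has an edge in the support of $z^*$, so Lemma~\ref{lem:products} gives $u(c)\ge e^{-4\eta_0}$ for all clients. Using $\ell(c)\le\ell(s)$ for $c\in N(s)$,
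\[
L_z(s)=\sum_{c\in N(s)}\frac{x(cs)}{u(c)}\sqrt{\frac{\ell(c)}\theta}
\le e^{4\eta_0}d(s)\sqrt{\frac{\ell(s)}\theta}
=e^{4\eta_0}u(s)\ell(s)\le e^{7\eta_0}\ell(s)=\gamma\ell(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:resources}
Let $\eps=\min\{\gamma-1,1\}$. Algorithm 1 makes $O(\log n/\ln\gamma+\log n/\ln^2\gamma)$ passes and uses $O(n\log(nW/\eps))$ bits.
\end{lemma}
\begin{proof}
The bound $\gamma\le n$ and the minimality of $j^*$ give $\eta_j\le\ln(2n)$ for all $j\le j^*$. Hence $\eta_j(q_j+1)=O(\log n)$. Since $\ln\cosh y=\Theta(\min\{y,y^2\})$ for $y>0$,
\[
T_j=O\bigl((\eta_j^{-1}+\eta_j^{-2})\log n\bigr).
\]
These bounds decrease geometrically in $j$, and summing them gives the number of passes.

The algorithm stores at most $n$ edges with their multiplicities, together with the weights and degrees. Just after a positive increment on $cs$, the degrees $d(c)$ and $d(s)$ are positive integers with product at most $\theta W$. So no degree or multiplicity ever exceeds $\theta W$. Initially $\log\theta=O(\log(nW/\eps))$. Phase $j$ increases $\ln\theta$ by at most $T_j\eta_j/q_j\le T_j\eta_j^2/\ln(2n)=O(1+\eta_j)$. The total increase is $O(1+j^*+\eta_{j^*})=O(\log(n/\eps))$.
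\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
For every $1<\gamma\le n$, a deterministic streaming algorithm computes a $(1+\gamma)$-all-norm assignment using $O(\log n/\ln\gamma+\log n/\ln^2\gamma)$ passes and $O(n)$ words. In particular, for $\eps\in(0,1]$ it computes a $(2+\eps)$-all-norm assignment in $O(\log n/\eps^2)$ passes. For unit weights, it computes a $2$-all-norm assignment in $O(\log n)$ passes.
\end{theorem}
\begin{proof}
Run Algorithm 1 and round its output, applying Lemmas~\ref{lem:round}, \ref{lem:load}, and~\ref{lem:resources}. For the last two statements, take $\gamma=1+\eps$ and $\gamma=4/3$, respectively.
\end{proof}

\section{A Multi-Pass Lower Bound}

In this section all weights are one. A hard instance for $i$ passes consists of many hard instances for $i-1$ passes. Only the end of the stream reveals which of them must be solved, so the first pass is nearly useless.

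\subsection{Matching Contractors with Large Matchings}

The graph that holds the smaller instances is a form of matching contractor~\cite{ABLLW25}. It contains $t$ matchings, and the left endpoints of each matching have few neighbors through other edges. For the recursion, it is essential that the fraction of left vertices covered by one matching does not depend on $t$. Below, $f(X)$ denotes the image of $X$ under $f$.

\begin{lemma}\label{lem:contractor}
For all integers $k\ge1$ and $t\ge2$, there are sets $U,V$ with $|U|=48^k|V|$, maps $f_1,\dots,f_t:U\to V$, and subsets $X_j\subseteq U$ and $Y_j\subseteq V$ for $j\in[t]$, such that:
\begin{enumerate}
\item $f_j(x)\ne f_{j'}(x)$ for all $x\in U$ and $j\ne j'$;
\item $f_j$ maps $X_j$ bijectively onto $V$;
\item $f_{j'}(X_j)\subseteq Y_j$ for all $j'\ne j$, and $|Y_j|\le2^{-k}|V|$;
\item $\log|U|=O(km\log m)$, where $m=\lceil4608(3+4\ln(t)/k)\rceil$.
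\end{enumerate}
\end{lemma}
\begin{proof}
Choose independent uniform vectors $v_{j,b}\in\{-1,1\}^m$ for $j\in[t]$ and $b\in[k]$. Call block $b$ \emph{good} for a pair $j\ne j'$ if $|\langle v_{j,b},v_{j',b}\rangle|\le m/48$. By Hoeffding's inequality, a block fails to be good with probability at most $2e^{-m/4608}$. So a given pair has fewer than $k/2$ good blocks with probability at most $2^k(2e^{-m/4608})^{k/2}<t^{-2}$. Fix vectors for which every pair has at least $k/2$ good blocks.

Let $V=(\Z_{48m}^m)^k$ and $U=V\times\{1,\dots,48\}^k$, which gives property 4. Define
\[
f_j(y,a)=(y_b+a_bv_{j,b})_{b\in[k]},\qquad \phi_{j,b}(y)=\langle y_b,v_{j,b}\rangle\in\Z_{48m}.
\]
Let $X_j$ consist of the pairs $(y,a)$ with $\phi_{j,b}(y)\in\{0,\dots,m-1\}$ for every $b$. Let $Y_j$ consist of the points $y$ with $\phi_{j,b}(y)\in\{-m,\dots,2m-1\}$ for at least $k/2$ values of $b$.

In a good block $v_{j,b}\ne v_{j',b}$. So $f_j(y,a)$ and $f_{j'}(y,a)$ differ in some coordinate by $\pm2a_b$, which is nonzero modulo $48m$. This is property 1.

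We have $\phi_{j,b}(f_j(y,a))=\phi_{j,b}(y)+a_bm$. Given $y'\in V$, exactly one value of each $a_b$ puts $\phi_{j,b}(y')-a_bm$ in $\{0,\dots,m-1\}$. The equation $f_j(y,a)=y'$ then determines $y$. This is property 2.

In each good block, applying $f_{j'}$ shifts $\phi_{j,b}$ by at most $48\cdot m/48=m$. Hence $f_{j'}(X_j)\subseteq Y_j$. For uniform $y\in V$, the values $\phi_{j,1}(y),\dots,\phi_{j,k}(y)$ are independent and uniform. Thus $|Y_j|/|V|\le2^k16^{-k/2}=2^{-k}$, which is property 3.
\end{proof}

\subsection{The Hard Distribution}

Fix a number of passes $r\ge1$ and a ratio $K\ge2$. Let $\xi=1/(100r)$, $\delta_0=1/2$, and $\beta_r=K$. For $1\le i\le r$, define
\[
k_i=\left\lceil\log\frac{4K}{\xi\delta_{i-1}}\right\rceil,\qquad
\delta_i=\frac{\xi\delta_{i-1}}{2\cdot48^{k_i}},\qquad
\beta_{i-1}=48^{k_i}\beta_i+2.
\]
We define a distribution $\D_i$ over graphs on fixed vertex sets $(C_i,S_i)$, with edges divided among players $0,\dots,i$. In $\D_0$ there are one client and two servers, and player $0$ holds one of the two possible edges, chosen uniformly.

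For $i\ge1$, apply Lemma~\ref{lem:contractor} with $k=k_i$ and $t=t_i:=\lceil\beta_{i-1}|C_{i-1}|^5/\xi^2\rceil$. The clients are $C_i=U\times C_{i-1}$. The servers are $V\times S_{i-1}$, together with a \emph{private} server for each client. The edges are as follows.
\begin{itemize}
\item For each $(j,y)\in[t]\times V$, let $x\in X_j$ be the point with $f_j(x)=y$. Place an independent sample $G_{j,y}$ of $\D_{i-1}$ on the clients $\{x\}\times C_{i-1}$ and the servers $\{y\}\times S_{i-1}$. Each player $h<i$ receives the edges of player $h$ in every such \emph{copy}.
\item Choose $J\in[t]$ uniformly and independently. Player $i$ receives the edges that join each client outside $X_J\times C_{i-1}$ to its private server.
\end{itemize}

By property 1, no client--server pair belongs to two copies. By properties 2 and 3, the sets $X_j$ are distinct. So the graph determines $J$, all copies, and all the players' inputs. Three more facts follow by induction on $i$. The players' inputs are mutually independent. We have $|S_i|\le2|C_i|$. Finally, the optimal maximum load is one, because the copies $G_{J,y}$ are vertex-disjoint and contain every client that lacks a private edge.

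\begin{definition}
A \emph{solution} to a graph from $\D_i$ is a partial assignment in that graph with maximum load at most $K$ and at most $\delta_i|C_i|$ unassigned clients.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $A$ be a solution to a graph from $\D_i$, where $i\ge1$. For at least a $1-\xi$ fraction of $y\in V$, the restriction of $A$ to the vertices of $G_{J,y}$ is a solution to $G_{J,y}$.
\end{lemma}
\begin{proof}
Each restriction uses only edges of its copy and has load at most $K$. Consider a client of $X_J\times C_{i-1}$ that is not assigned within its copy $G_{J,y}$. By property 3, it is either unassigned or assigned to $Y_J\times S_{i-1}$. The number of such clients is at most
\[
\delta_i48^{k_i}|V||C_{i-1}|+K\cdot2^{-k_i}|V|\cdot2|C_{i-1}|\le\xi\delta_{i-1}|V||C_{i-1}|.
\]
So at most $\xi|V|$ of the copies $G_{J,y}$ contain more than $\delta_{i-1}|C_{i-1}|$ of them.
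\end{proof}

\begin{lemma}\label{lem:size}
There is an absolute constant $a$ such that $3|C_r|\le K^{(2r)^{ar}}$.
\end{lemma}
\begin{proof}
Let $\lambda=\log(8K/\xi)$ and $e_i=\lambda+\log(1/\delta_i)$. The definitions give $\lambda\le k_i\le e_{i-1}$, as well as $e_i\le8e_{i-1}$ and $e_0\le2\lambda$. Hence every $k_i$ and every $\log\beta_i$ is $O(8^r\lambda)$.

Let $g_i=8^r+(\log|C_i|)/\lambda$. Then $\log t_i=O(\lambda g_{i-1})$. At level $i$, the parameter $m$ therefore satisfies $m=O(g_{i-1})$ and $k_im=O(\lambda g_{i-1})$. Property 4 gives $g_i=O(g_{i-1}\log g_{i-1})$, that is,
\[
\log g_i\le\log g_{i-1}+\log\log g_{i-1}+O(1).
\]
Starting from $\log g_0=3r$, induction shows that all these values are $O(r^2)$ and that each step adds $O(\log(2r))$. Thus $g_r\le(2r)^{O(r)}$. The lemma follows because $\lambda=O(\log K+\log r)$.
\end{proof}

\subsection{Round Elimination}

In a \emph{protocol} for $\D_i$, the transcript $\Pi$ begins with a public random string that is independent of the input graph $G$. There are $i$ rounds, and in each round players $0,\dots,i$ append one message each, in that order. The distribution of a message depends only on the speaker's input and the transcript so far. The output is a function of $\Pi$, and the protocol \emph{succeeds} if the output is a solution. The \emph{cost} of the protocol is the mutual information $\Info(G;\Pi)$, measured in bits. We write $\Ent$ for entropy. We use the standard fact that $\sum_j\Info(Z_j;\Pi)\le\Info((Z_j)_j;\Pi)$ when the variables $Z_j$ are independent.

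\begin{lemma}\label{lem:eliminate}
Let $1\le i\le r$. Suppose a protocol for $\D_i$ has cost at most $\beta_i|C_i|$ and succeeds with probability $\rho$. Then some protocol for $\D_{i-1}$ has cost at most $\beta_{i-1}|C_{i-1}|$ and succeeds with probability at least $\rho-2\xi$.
\end{lemma}
\begin{proof}
In the \emph{real experiment}, run the given protocol on $G\sim\D_i$, choose $y\in V$ uniformly and independently, and let $H=G_{J,y}$. Then $H$ has distribution $\D_{i-1}$ and is independent of $(J,y)$. Put
\[
b=\frac{\beta_i|C_i|}{|V|}\le\beta_{i-1}|C_{i-1}|-2,\qquad \tau=\frac{\xi}{|C_{i-1}|^2}.
\]
The copies are independent given $J$, and $J$ is a function of $G$. Hence
\begin{equation}\label{eq:info}
\Info(H;J,y,\Pi)=\Info(H;\Pi\mid J,y)\le\frac{\Info(G;\Pi\mid J)}{|V|}\le b.
\end{equation}

Let $\Pi_1$ be the transcript just before player $i$ first speaks. The pair $(J,y)$ is independent of $\Pi_1$ and all the copies taken together. Averaging over all $t_i|V|$ copies gives $\Info(H;J,y,\Pi_1)\le b/t_i\le\tau^2$. Let $R$ consist of $J$, $y$, $\Pi_1$, and the first message of player $i$. That message is generated from $J$ and $\Pi_1$ alone, so $\Info(H;R)\le\tau^2$ as well. By Pinsker's inequality, the law of $(H,R)$ is within total variation distance $\tau$ of the product of its marginals.

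\emph{The new protocol.} On input $H\sim\D_{i-1}$, the players draw $R$ from its marginal distribution as their public string. They then simulate rounds $2,\dots,i$. Player $h<i$ draws each message from its conditional law in the real experiment, given $R$, the subsequent messages so far, and that player's share of $H$. If the conditioning event has probability zero, the player sends a fixed message. The messages of player $i$ depend only on $J$ and the transcript, so player $i-1$ draws them and appends them to its own. The output is the restriction of the simulated output to the vertices of $G_{J,y}$.

\emph{Accuracy of the simulation.} In the real experiment the inputs are independent. Given the inputs, the probability of a transcript prefix is a product of factors, each involving only one player's input. So the inputs of players $0,\dots,i-1$ remain independent given $J$, $y$, and any prefix. Under this conditioning, a player's next message is therefore independent of the other players' shares of $H$, given its own share. It follows that the simulation would reproduce the real law of $(H,J,y,\Pi)$ exactly if $(H,R)$ had its real law. The real and simulated laws are thus within distance $\tau$. By Lemma~\ref{lem:restrict}, the new protocol succeeds with probability at least $\rho-\xi-\tau\ge\rho-2\xi$.

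\emph{Cost.} Write $\Gamma=(J,y,\Pi)$, and use primes for the simulated variables. Couple $(H,\Gamma)$ and $(H',\Gamma')$ so that they differ with probability at most $\tau$, and let $F$ indicate that they differ. The graph $H$ takes at most $2^{2|C_{i-1}|^2}$ values. Conditioning on $F$ gives
\[
\Ent(H\mid\Gamma)\le1+2\tau|C_{i-1}|^2+\Pr[F=0]\,\Ent(H'\mid\Gamma',F=0)\le2+\Ent(H'\mid\Gamma').
\]
Since $H$ and $H'$ have the same law, \eqref{eq:info} yields $\Info(H';\Gamma')\le b+2\le\beta_{i-1}|C_{i-1}|$.
\end{proof}

\begin{theorem}\label{thm:lb}
There is an absolute constant $a$ with the following property. Let $r\ge1$, $K\ge2$, and $n\ge K^{(2r)^{ar}}$. Suppose an $r$-pass streaming algorithm, on every unweighted $n$-vertex instance of optimal maximum load one, ends with an assignment of maximum load at most $K$ in its memory with probability at least $2/3$. Then it uses $\Omega(Kn/r^2)$ bits.
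\end{theorem}
\begin{proof}
By Lemma~\ref{lem:size}, $|C_r|\le n/3$. At the top level, replace the object from Lemma~\ref{lem:contractor} by a disjoint union of copies of itself, so that $n/6\le|C_r|\le n/3$. This preserves properties 1--3 and the ratio $|U|/|V|$, which are all that Lemmas~\ref{lem:restrict} and~\ref{lem:eliminate} use. Add isolated servers to reach $n$ vertices.

Stream the edges of players $0,\dots,r$ in that order. If the players write the algorithm's memory state after each of their segments, we obtain a protocol for $\D_r$ that succeeds with probability at least $2/3$. Its cost is $O(r^2)$ times the memory size.

If this cost were at most $\beta_r|C_r|=K|C_r|$, then $r$ applications of Lemma~\ref{lem:eliminate} would give a protocol for $\D_0$ that succeeds with probability at least $2/3-2r\xi>1/2$. But such a protocol must name the only edge without any communication, so it succeeds with probability at most $1/2$. Hence the cost exceeds $K|C_r|\ge Kn/6$.
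\end{proof}

To obtain Theorem~\ref{thm:intro-lb}, take $K=2^{\sqrt{\log n}}$. If $r$ is at most a sufficiently small constant times $\log\log n/\log\log\log n$, then $(2r)^{ar}\le\sqrt{\log n}$. Theorem~\ref{thm:lb} then applies, and $Kn/r^2$ exceeds $n\polylog n$.

\end{document}
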